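# A Short Proof of the Sample Complexity of Obliviously-Robust Mean Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canonne, Hopkins, Li, Liu, and Narayanan determined, up to logarithmic factors, how many samples are needed to test $\mathcal N(0,I)$ against $\mathcal N(\mu,I)$, $\|\mu\|\ge\alpha$, when an oblivious adversary corrupts an $\varepsilon$-fraction of the data. We give a short proof of their theorem, including both the upper and the lower bounds. The proof also loses no logarithms: for $\alpha\ge C\varepsilon\sqrt{\log(e/\varepsilon)}$, the sample complexity is
$$
\Theta\left(\max\left(\frac{\sqrt d}{\alpha^2},\ \frac{d\varepsilon^3\log(e/\varepsilon)}{\alpha^4},\ \min\left(\frac{d^{2/3}\varepsilon^{2/3}}{\alpha^{8/3}},\frac{d\varepsilon}{\alpha^2}\right)\right)\right).
$$
The main difficulty in the original proof is to filter the data without creating dependencies between clean and corrupted samples. We do this in one step, by splitting each sample into two noisy copies, filtering on the first, and testing on the second.

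## 1 Introduction

In *Gaussian mean testing* we observe $X_1,\dots,X_n\in\mathbb R^d$ and must choose between two hypotheses:

> $\mathbf H_0$: the samples are i.i.d. $\mathcal N(0,I)$.
>
> $\mathbf H_1$: the samples are i.i.d. $\mathcal N(\mu,I)$, for an unknown $\mu$ with $\|\mu\|\ge\alpha$.

With clean data, $\Theta(\sqrt d/\alpha^2)$ samples are necessary and sufficient. With corrupted data, the answer depends on whether the adversary sees the clean samples before acting. This was discovered by Canonne, Hopkins, Li, Liu, and Narayanan [CHLLN23], whose main theorem gives the sample complexity against an adversary that does not see them.

Their proof is long, mostly because of one obstacle. The tester must discard suspicious points, but its analysis needs the surviving clean points to be independent of the surviving corrupted ones. Inspecting the data to decide what to discard destroys this independence.

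> **Main Question:** *Is there a direct way to filter the samples that keeps the adversary oblivious?*

We show that there is. We also shorten the analysis of the tester and both lower bounds.

### 1.1 Types of Adversaries

We use the models of [CHLLN23]. The tester knows $d,\alpha,\varepsilon$ and may be randomized. The adversary knows the tester and $\mu$.

**Definition 1.1 (Oblivious contamination).** The adversary fixes a set $B\subseteq[n]$ with $|B|\le\varepsilon n$ and the values $(X_i)_{i\in B}$. The other samples are then drawn i.i.d. from $\mathcal N(\mu,I)$.

Requiring $|B|=\lfloor\varepsilon n\rfloor$ gives the same problem, since the adversary can simulate clean samples.

**Definition 1.2 (Huber contamination).** The adversary fixes a distribution $\widetilde{\mathcal D}$, and the samples are i.i.d. from $(1-\varepsilon)\mathcal N(\mu,I)+\varepsilon\widetilde{\mathcal D}$.

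A tester *succeeds with probability $q$* if, against every adversary, it accepts with probability at least $q$ when $\mu=0$, and rejects with probability at least $q$ whenever $\|\mu\|\ge\alpha$.

### 1.2 Our Results

Throughout, $0<\varepsilon\le\alpha\le1$, $L=\log(e/\varepsilon)$, and
$$
N=\max\left(\frac{\sqrt d}{\alpha^2},\ \frac{d\varepsilon^3L}{\alpha^4},\ \min\left(\frac{d^{2/3}\varepsilon^{2/3}}{\alpha^{8/3}},\frac{d\varepsilon}{\alpha^2}\right)\right).
$$

**Theorem 1.3 (see Theorems 4.1, 5.1 and 6.1).** *There are absolute constants $C,c>0$ with the following properties.*

1. *If $\alpha\ge C\varepsilon\sqrt L$ and $n\ge CN$, some tester succeeds with probability $0.99$ under oblivious contamination.*
2. *If $n\le cN$, no tester succeeds with probability $0.55$ under oblivious contamination.*
3. *If $n\le c\max(\sqrt d/\alpha^2,\ d\varepsilon^3L/\alpha^4)$, no tester succeeds with probability $0.55$ under Huber contamination.*

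This contains the main theorem of [CHLLN23], which gives these bounds up to polylogarithmic factors when $\alpha\ge\varepsilon\,\mathrm{polylog}(n)$. Indeed, $L\le\log(en)$ unless $\varepsilon n<1$. In that case nothing is corrupted, and our upper bound needs only $n\ge C\sqrt d/\alpha^2$. The range $1<\alpha\le O(1)$ is also covered: the tester can be run with $\alpha=1$, and the lower bound proofs never use $\alpha\le1$.

An *adaptive* adversary, who sees the clean samples first, forces $\widetilde\Omega(d\varepsilon^2/\alpha^4)$ samples [Nar22; CHLLN23]. Comparing this with Theorem 1.3 gives the separation found in [CHLLN23]. For example, at $\alpha=1$ and $\varepsilon=d^{-1/7}$, the oblivious complexity is $\widetilde\Theta(d^{4/7})$ and the adaptive one is $\widetilde\Omega(d^{5/7})$.

Our tester, like theirs, takes exponential time. We do not revisit their separate results on efficient algorithms.

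### 1.3 Related Work

**Robust Mean Testing.** The closest work is [CHLLN23], which to our knowledge contains the only earlier proof of the theorem. We use none of its lemmas, but we take four ideas from it:

- reducing to "friendly" corruptions;
- pairing a sum test with a variance test;
- conditioning the second moment in the Huber lower bound;
- making $\mu$ imperfectly anticorrelated with the corruptions in the oblivious lower bound.

The Huber instance is from [DKS17]. Testing with the inner product of two half-sample sums is standard; see [DKP23]. Constrained versions of the adaptive problem are studied in [LN26], and general comparisons of adaptive and oblivious adversaries appear in [BLMT22, BV25].

**Cloning Gaussian Samples.** Adding and subtracting independent noise turns one Gaussian sample into two independent ones. This classical device is called *cloning* in average-case reductions (see [BB19, Section 8.2]) and *data fission* in selective inference [LDWR21]. What we add is that a restricted isometry property, in the sense of [CT05], passes from one copy to the other on the *corrupted* points, where the copies are not independent.

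**Second Moment Bounds.** The lower bounds use Ingster's method [IS03]. The determinant identity in Fact 2.4 appears in Cai and Zhou [CZ12], who also apply it to rank-two perturbations whose product has a repeated eigenvalue. The factor $L$ comes from a crude form of the Kearns–Saul inequality [KS98].

### 1.4 Overview of Techniques

**Filtering by Cloning.** Draw fresh $Z_i\sim\mathcal N(0,I)$ and form $Y_i=(X_i+Z_i)/\sqrt2$ and $W_i=(X_i-Z_i)/\sqrt2$. Whatever indices we select by looking at $Y$, the selected clean $W_i$ remain i.i.d. Gaussian. We select indices so that every small set of $Y_i$'s is nearly orthogonal.

Now suppose there are $k$ corrupted points. Reflecting through their span maps their $Y$-copies to their $W$-copies, up to an error of operator norm $O(\sqrt k)$. So the selected corrupted $W_i$ are nearly orthogonal too. This replaces the iterated sample splitting, the compression lemma, and the union bound over filters in [CHLLN23].

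**The Tester.** To hide the mean from a sum test, nearly orthogonal corruptions must correlate with $\mu$. This inflates the variance of one half of the data in the direction of the other half's sum. We measure the inflation by a *traceless* quadratic form, whose expectation is found by replacing every sample with its mean. Chebyshev's inequality then suffices. We need no reduction to bounded $\|\mu\|$, no padding of the dimension, and no appeal to the adaptive tester.

**Lower Bounds.** In both instances the corrupted set is encoded by a centered indicator vector $u$, and the second moment depends only on the overlap $\langle u,u'\rangle$ of two independent copies. We choose the oblivious instance so that the relevant determinant is visibly a square. This removes the computer-verified $4\times4$ determinant of [CHLLN23].

## 2 Preliminaries and Notation

### 2.1 Notation

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\mathbf 1$ for an all-ones vector. The symbols $\lesssim$, $\gtrsim$ and $O(\cdot)$ hide absolute constants, independent of the constants $C,c,K$ that we choose.

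The traceless part of a $d\times d$ matrix is $M^\circ=M-\frac{\operatorname{tr}M}{d}I$. It satisfies $\|M^\circ\|_F\le\|M\|_F$.

### 2.2 Probabilistic Tools

**Fact 2.1 ([DS01, Theorem II.13]).** *Let $G$ be a $j\times q$ matrix of i.i.d. standard Gaussians, and let $x\ge0$. With probability at least $1-2e^{-x^2/2}$, every unit $v\in\mathbb R^j$ satisfies $\big|\|G^\top v\|-\sqrt q\big|\le\sqrt j+x$.*

The next fact is the usual formula for the moments of a Gaussian quadratic form.

**Fact 2.2.** *If $x\sim\mathcal N(\bar x,\sigma^2I)$ and $M$ is symmetric, then*
$$
\mathbb E[x^\top Mx]=\bar x^\top M\bar x+\sigma^2\operatorname{tr}M,\qquad \operatorname{Var}(x^\top Mx)=2\sigma^4\|M\|_F^2+4\sigma^2\|M\bar x\|^2 .
$$

Let $\mathcal D_0=\mathcal N(0,I)^{\otimes n}$, with density $f_0$. The *second moment* of a mixture $\mathcal D_1$ with density $f_1=\mathbb E_\theta f_\theta$ is
$$
\int f_1^2/f_0=\mathbb E_{\theta,\theta'}\int f_\theta f_{\theta'}/f_0 ,
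$$
where $\theta'$ is an independent copy of $\theta$.

**Fact 2.3.** *Suppose $\mathcal D_1$ has second moment at most $1.02$ and is within total variation distance $0.01$ of a mixture of input distributions allowed under $\mathbf H_1$. Then no tester succeeds with probability $0.55$.*

*Proof.* By Cauchy–Schwarz, $d_{\rm TV}(\mathcal D_0,\mathcal D_1)\le\frac12\sqrt{0.02}<0.08$. So the allowed mixture is within $0.09$ of $\mathcal D_0$, whereas success requires distance at least $0.1$. ∎

**Fact 2.4.** *Let $\phi_\Sigma$ be the density of $\mathcal N(0,\Sigma)$. For symmetric $M,M'$ of norm less than $1$,*
$$
\int\phi_{I+M}\,\phi_{I+M'}/\phi_I=\det(I-MM')^{-1/2}.
$$

*Proof.* The matrix $P=(I+M)^{-1}+(I+M')^{-1}-I$ is positive definite, and the Gaussian integral equals $\det\big((I+M)P(I+M')\big)^{-1/2}$. The product expands to $I-MM'$. ∎

**Fact 2.5.** *Let $\xi\sim\mathrm{Bernoulli}(p)$ and $x\in\mathbb R$.*

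1. *$\mathbb Ee^{x(\xi-p)}\le\exp(px^2e^{|x|}/2)$.*
2. *If $0<p<1$, then $\mathbb Ee^{x(\xi-p)}\le\exp(2x^2/\log(1/p))$.*
3. *If $J$ is the size of the intersection of two independent uniform $pn$-subsets of $[n]$, and $|x|\le1$, then $\mathbb Ee^{x(J-p^2n)}\le\exp(2p^2nx^2)$.*

*Proof.* For (1), the left side is $e^{-px}(1+p(e^x-1))\le\exp(p(e^x-1-x))$.

For (2), put $\Lambda=\log(1/p)$. If $|x|\le\Lambda/2$, use (1) and $pe^{|x|}\le\sqrt p\le1/\Lambda$. Otherwise the left side is at most $e^{|x|}\le e^{2x^2/\Lambda}$.

For (3), Hoeffding's comparison [Hoe63, Theorem 4] gives $\mathbb Ef(J)\le\mathbb Ef(\mathrm{Bin}(pn,p))$ for every convex $f:\mathbb R\to\mathbb R$. Now apply (1). ∎

## 3 Reducing to Friendly Contaminations by Cloning

**Definition 3.1.** A random dataset is *$(k,\lambda)$-friendly with mean $\nu$* if:

- at most $k$ of its points, in fixed positions, are deterministic, and their Gram matrix $\Gamma$ satisfies $\|\Gamma-dI\|\le\lambda$;
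- its other points are i.i.d. $\mathcal N(\nu,I)$.

Fix an integer $1\le k\le n/3$, and set
$$
m=\lfloor n/3\rfloor,\qquad \ell=k\log(en/k),\qquad r=6\sqrt\ell,\qquad\lambda=6r\sqrt d+9r^2 .
$$

> **Algorithm 1 (Filter).**
>
> 1. Draw i.i.d. $Z_i\sim\mathcal N(0,I)$. Set $Y_i=(X_i+Z_i)/\sqrt2$ and $W_i=(X_i-Z_i)/\sqrt2$.
> 2. Find the lexicographically first $S\subseteq[n]$ of size $2m$ such that every unit $v\in\mathbb R^S$ with at most $k$ nonzero entries satisfies $\big|\|\sum_iv_iY_i\|-\sqrt d\big|\le r$.
> 3. If there is no such $S$, **reject**. Otherwise output $(W_i)_{i\in S}$.

**Theorem 3.2.** *Fix a set $B$ of at most $k$ corrupted indices and the values $(X_i)_{i\in B}$.*

1. *If $\mu=0$, Algorithm 1 rejects with probability at most $0.001$.*
2. *For every $\mu$, with probability at least $0.999$ over $Y=(Y_i)_{i\le n}$, either Algorithm 1 rejects or the conditional law of its output given $Y$ is $(k,\lambda)$-friendly with mean $\mu/\sqrt2$.*

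*Proof.* (1) There are at least $2m$ clean indices, and their $Y_i$ are i.i.d. $\mathcal N(0,I)$. They have at most $(en/k)^k=e^\ell$ subsets of size at most $k$. Apply Fact 2.1 with $x=5\sqrt\ell$ to each subset, noting that $\ell\ge k\ge1$. Except with probability $2e^{-11.5\ell}<0.001$, any $2m$ clean indices form a valid $S$.

(2) For $i\notin B$, the vectors $Y_i$ and $W_i$ are jointly Gaussian and uncorrelated. So, given $Y$, the clean $W_i$ are i.i.d. $\mathcal N(\mu/\sqrt2,I)$. On the other hand, $Y$ determines $S$, and it determines $Z_i$ and $W_i$ for $i\in B$. It remains to bound the Gram matrix of $(W_i)_{i\in S\cap B}$.

Let $\Pi$ be the orthogonal projection onto the span of $(X_i)_{i\in B}$. It does not depend on the $Z_i$. In an orthonormal basis of this span, the matrix with rows $(\Pi Z_i)_{i\in B}$ is therefore standard Gaussian, with at most $k$ rows and columns. By Fact 2.1, with probability at least $0.999$ its norm is at most $2\sqrt k+5\sqrt\ell\le\sqrt2\,r$. This event is determined by $Y$; assume that it holds.

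The reflection $R=2\Pi-I$ preserves norms, and for $i\in B$,
$$
RY_i=\frac{X_i+2\Pi Z_i-Z_i}{\sqrt2}=W_i+\sqrt2\,\Pi Z_i .
$$
So for every unit $v\in\mathbb R^{S\cap B}$, the norms of $\sum v_iW_i$ and $\sum v_iY_i$ differ by at most $2r$. By the choice of $S$, we get $\big|\|\sum v_iW_i\|-\sqrt d\big|\le3r$. Hence $\big|\|\sum v_iW_i\|^2-d\big|\le\lambda$, as required. ∎

## 4 Mean Testing Against Oblivious Adversaries

**Theorem 4.1.** *If $C$ is a sufficiently large constant, $\alpha\ge C\varepsilon\sqrt L$, and $n\ge CN$, then some tester succeeds with probability $0.99$ under oblivious contamination.*

### 4.1 Setup and Algorithm

For a matrix $U$ with rows $U_i\in\mathbb R^d$ and a vector $t\in\mathbb R^d$, define
$$
Q(U,t)=\|Ut\|^2-\frac{\|U\|_F^2\|t\|^2}{d}=\sum_iU_i^\top(tt^\top)^\circ U_i=t^\top(U^\top U)^\circ t. \tag{1}
$$
The tester has parameters $k,\lambda$, a separation $\beta$, and a large constant $K$. Put $\tau=m^{3/2}d+k\lambda^2$.

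> **Algorithm 2 (Tester for $2m$ friendly samples).** Let $U,V\in\mathbb R^{m\times d}$ hold the first and last $m$ samples as rows. Let $s=U^\top\mathbf 1$ and $t=V^\top\mathbf 1$.
>
> 1. If $\langle s,t\rangle\ge\beta^2m^2/16$, **reject**.
> 2. If $\lambda\le d$ and $\max(Q(U,t),Q(V,s))\ge K\tau$, **reject**.
> 3. Otherwise **accept**.

**Proposition 4.2.** *Let $K$ be sufficiently large, $1\le k\le m/2$, $\lambda\ge\sqrt{kd}$, and $0<\beta\le1$. Suppose that*
$$
\beta^2m^2\ge K\big(m\sqrt d+k\lambda\big), \tag{2}
$$
$$
\beta^2m^2\ge K\min\big(kd,\ \sqrt{kd\,m^{3/2}}\big). \tag{3}
$$
*On a $(k,\lambda)$-friendly dataset with mean $\nu$, with probability $1-O(1/K)$, Algorithm 2 accepts if $\nu=0$ and rejects if $\|\nu\|\ge\beta$.*

We first deduce the theorem.

*Proof of Theorem 4.1.* Fix $K$ so that the error probability in Proposition 4.2 is at most $0.005$. Set $\beta=\alpha/\sqrt2$ and $m=\lfloor n/3\rfloor$, so that $\beta^2m^2\gtrsim\alpha^2n^2$.

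If $\varepsilon n<1$, the first $2m$ samples are clean and hence $(1,\sqrt d)$-friendly. Conditions (2) and (3) follow from $n\ge C\sqrt d/\alpha^2$, and we run Algorithm 2 directly.

Otherwise, run Algorithm 1 with $k=\lfloor\varepsilon n\rfloor$ and pass its output to Algorithm 2. We have $k\le m/2$ and $\lambda\ge\sqrt{kd}$. By Theorem 3.2, it suffices to check (2) and (3).

Since $x\log(en/x)$ increases on $(0,n]$, we have $\ell\le\varepsilon nL$. Therefore
$$
\frac{m\sqrt d+k\lambda}{\alpha^2n^2}\lesssim\frac{\sqrt d}{\alpha^2n}+\sqrt{\frac{d\varepsilon^3L}{\alpha^4n}}+\frac{\varepsilon^2L}{\alpha^2},
\qquad
\frac{\min\big(kd,\sqrt{kd\,m^{3/2}}\big)}{\alpha^2n^2}\le\min\left(\frac{d\varepsilon}{\alpha^2n},\sqrt{\frac{d\varepsilon}{\alpha^4n^{3/2}}}\right).
$$
Both right-hand sides are $O(C^{-1/2})$, so (2) and (3) hold for large $C$. ∎

For the rest of the section, assume the hypotheses of Proposition 4.2. Write $\rho=\|\nu\|$ and $H=\max(\rho,\beta)^2m^2$. Let $F,F'$ be the matrices of deterministic rows of $U,V$, and let $g,g'\in[m/2,m]$ count their Gaussian rows. Friendliness gives
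$$
\|F\|^2,\ \|F'\|^2\le d+\lambda,\qquad\|FF'^\top\|\le\lambda .
$$
Bars denote expectations. The sums $s\sim\mathcal N(\bar s,gI)$ and $t\sim\mathcal N(\bar t,g'I)$ are independent, with
$$
\bar s=g\nu+F^\top\mathbf 1,\qquad\bar t=g'\nu+F'^\top\mathbf 1,\qquad\|\bar s\|^2,\ \|\bar t\|^2\le2\rho^2m^2+2k(d+\lambda). \tag{4}
$$

### 4.2 The Sum Statistic

**Lemma 4.3.** *With probability $1-O(1/K)$,*
$$
\big|\langle s,t\rangle-gg'\rho^2\big|\le m\sqrt k\,\big(\|F\nu\|+\|F'\nu\|\big)+H/32 .
$$

*Proof.* The expectation of $\langle s,t\rangle$ is
$$
gg'\rho^2+g'\mathbf 1^\top F\nu+g\mathbf 1^\top F'\nu+\mathbf 1^\top FF'^\top\mathbf 1 .
$$
Cauchy–Schwarz bounds the two middle terms as claimed. The last term has absolute value at most $k\lambda\le H/K\le H/64$. By (4) and (2),
$$
\operatorname{Var}\langle s,t\rangle=g'\|\bar s\|^2+g\|\bar t\|^2+gg'd\lesssim mH+mk\lambda+m^2d\lesssim H^2/K .
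$$
Apply Chebyshev's inequality with deviation $H/64$. ∎

### 4.3 The Variance Statistic

**Lemma 4.4.** *Suppose $\lambda\le d$ and $\rho^2m^2\le512kd$. Let $Q=Q(U,t)$ and $w=\|\bar U\bar t\|$. Then*
$$
|\mathbb EQ-w^2|\lesssim\tau,\qquad\operatorname{Var}Q\lesssim(1+\rho)^2\tau^2+\tau w^2 .
$$

*Proof.* Since $kd\le\lambda^2\le d^2$, we have $k\le d$. By (4), $\|\bar t\|^2\lesssim kd$, and hence $\mathbb E\|t\|^4\lesssim m^2d^2$.

The matrix $\bar U$ consists of $F$ and $g$ copies of the row $\nu$. So it has rank at most $k+1$, and $\|\bar U\|^2\le d+\lambda+m\rho^2\lesssim d$. With $M=(\bar U^\top\bar U)^\circ$, it follows that
$$
\|\bar U\|_F^2\lesssim kd,\qquad\|M\|_F^2\lesssim kd^2,\qquad\|M\bar t\|\le\|\bar U\|w+\frac{\|\bar U\|_F^2}{d}\|\bar t\|\lesssim\sqrt d\,w+\sqrt{k^3d}.
$$

Condition on $t$, which is independent of $U$, and apply Fact 2.2 to each Gaussian row in (1). The matrix $(tt^\top)^\circ$ is traceless and has Frobenius norm at most $\|t\|^2$. Thus
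$$
\mathbb E[Q\mid t]=Q(\bar U,t)=t^\top Mt,\qquad\operatorname{Var}(Q\mid t)\le m(2+4\rho^2)\|t\|^4 .
$$
Now apply Fact 2.2 to $t$. Since $M$ is traceless too,
$$
\mathbb EQ=Q(\bar U,\bar t)=w^2-\|\bar U\|_F^2\|\bar t\|^2/d=w^2-O(k^2d),
$$
and $k^2d\le k\lambda^2\le\tau$. Finally, by the law of total variance,
$$
\operatorname{Var}Q\lesssim(1+\rho)^2m^3d^2+m^2kd^2+m(dw^2+k^3d).
$$
As $k\le\min(m,d)$ and $\tau\ge m^{3/2}d$, this is $O\big((1+\rho)^2\tau^2+\tau w^2\big)$. ∎

### 4.4 Proof of Proposition 4.2

**The Null Case.** Here $\rho=0$ and $H=\beta^2m^2$. By Lemma 4.3, step 1 rejects with probability $O(1/K)$.

Step 2 can reject only if $\lambda\le d$. In that case Lemma 4.4 applies, with $w^2=\|FF'^\top\mathbf 1\|^2\le k\lambda^2\le\tau$. Thus $\mathbb EQ^2\lesssim\tau^2$, and $\Pr[Q\ge K\tau]=O(1/K^2)$. The same holds for $Q(V,s)$ by symmetry.

**The Alternative Case.** Here $\rho\ge\beta$ and $H=\rho^2m^2$. First suppose that $\|F\nu\|$ and $\|F'\nu\|$ are both at most $H/(16m\sqrt k)$. By Lemma 4.3, with probability $1-O(1/K)$,
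$$
\langle s,t\rangle\ge H/4-H/8-H/32\ge\beta^2m^2/16,
$$
and step 1 rejects.

Otherwise, by symmetry, we may assume $\|F\nu\|>H/(16m\sqrt k)$. Comparing this with $\|F\nu\|^2\le(d+\lambda)\rho^2$ gives $H\le256k(d+\lambda)$. Since $k\lambda\le H/K$ and $K>512$, we conclude that
$$
H\le512kd\qquad\text{and}\qquad\lambda\le d .
$$
So step 2 is active and Lemma 4.4 applies. Moreover $\beta^2m^2<Kkd$, so (3) must hold through its second term. Together with (2), this gives
$$
\beta^4m^4/k\ge K^2\max(m^{3/2}d,\ k\lambda^2)\ge K^2\tau/2 .
$$
Next,
$$
w\ge\|F\bar t\|\ge g'\|F\nu\|-\|FF'^\top\mathbf 1\|\ge\frac{H/32-k\lambda}{\sqrt k}\ge\frac{H}{64\sqrt k}.
$$
Since $\rho/\beta\ge\max(1,\rho)$, the last two displays imply
$$
w^2\gtrsim(\rho/\beta)^4K^2\tau\gtrsim K^2(1+\rho)\tau .
$$
Lemma 4.4 now gives $\mathbb EQ\ge3w^2/4$ and $\operatorname{Var}Q\lesssim w^4/K^2$. By Chebyshev's inequality, $Q\ge w^2/2\ge K\tau$ with probability $1-O(1/K^2)$, and the tester rejects. ∎

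## 5 Lower Bound under Huber Contamination

**Theorem 5.1.** *Let $c>0$ be a sufficiently small constant. If $n\le0.1\sqrt d/\alpha^2$ or $n\le c\,d\varepsilon^3L/\alpha^4$, then no tester succeeds with probability $0.55$, in either the Huber or the oblivious model.*

*Proof.* Draw $\mu$ uniformly from $\{\pm\alpha/\sqrt d\}^d$. Independently draw $u\in\mathbb R^n$ from a law specified below. Given $\mu$ and $u$, draw $X_i\sim\mathcal N(u_i\mu,I)$ independently. The second moment of this mixture is
$$
\mathbb E\exp\big(\langle u,u'\rangle\langle\mu,\mu'\rangle\big)=\mathbb E\cosh^d\left(\frac{\alpha^2\langle u,u'\rangle}{d}\right)\le\mathbb E\exp\left(\frac{\alpha^4\langle u,u'\rangle^2}{2d}\right). \tag{5}
$$
For the first bound take $u=\mathbf 1$, so that nothing is corrupted. Then (5) is at most $e^{0.005}$, and Fact 2.3 applies.

For the second bound, let $p=\varepsilon/100$ and $u_i=1-\xi_i/p$, where the $\xi_i$ are i.i.d. $\mathrm{Bernoulli}(p)$. Given $\mu$, the samples are i.i.d. from
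$$
(1-p)\,\mathcal N(\mu,I)+p\,\mathcal N\big((1-1/p)\mu,I\big),
$$
which is a valid Huber contamination.

Let $\mathcal D_1$ be the law of the samples conditioned on $\mathcal E=\{\sum_i\xi_i\le\varepsilon n\}$. By Markov's inequality, $\Pr[\mathcal E]\ge0.99$. So $\mathcal D_1$ is within $0.01$ of a mixture of Huber alternatives. It is also itself a mixture of oblivious alternatives. In both models, it remains to bound its second moment.

Fix $u$ satisfying $\mathcal E$, so that $\|u\|^2\le n+\varepsilon n/p^2\lesssim n/\varepsilon$. For an unconditioned copy $u'$ and every real $x$, Fact 2.5(2) gives
$$
\mathbb E_{u'}e^{x\langle u,u'\rangle}\le\exp\left(\frac{2x^2\|u\|^2}{p^2L}\right)\le e^{\sigma^2x^2/2},\qquad\text{where }\sigma^2=O\left(\frac{n}{\varepsilon^3L}\right).
$$
Let $b=\alpha^4/d$, so that $b\sigma^2=O(c)$. With an independent $\gamma\sim\mathcal N(0,1)$,
$$
\mathbb E_{u'}e^{b\langle u,u'\rangle^2/2}=\mathbb E_\gamma\mathbb E_{u'}e^{\sqrt b\,\gamma\langle u,u'\rangle}\le\mathbb E_\gamma e^{b\sigma^2\gamma^2/2}=(1-b\sigma^2)^{-1/2}.
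$$
Conditioning $u'$ on $\mathcal E$ multiplies this bound by at most $1/0.99$. By (5), the second moment of $\mathcal D_1$ is at most $(1+O(c))/0.99\le1.02$. ∎

## 6 A Stronger Lower Bound against Oblivious Adversaries

**Theorem 6.1.** *Let $c>0$ be a sufficiently small constant. If $n\le c\min\big(d^{2/3}\varepsilon^{2/3}/\alpha^{8/3},\ d\varepsilon/\alpha^2\big)$, then no tester succeeds with probability $0.55$ under oblivious contamination.*

### 6.1 The Instance

By Theorem 5.1 we may assume $n>0.1\sqrt d/\alpha^2$. Then $n^{3/2}\le c^{3/2}\varepsilon d/\alpha^4\le100c^{3/2}\varepsilon n^2$, so $\varepsilon\sqrt n\ge2$.

Set $p=\lfloor\varepsilon n\rfloor/n\ge\varepsilon/2$ and $a=10^5\alpha^2/d$. For small $c$,
$$
p\sqrt n\ge1,\qquad\frac{an}{p}\le0.01,\qquad\frac{da^2n^{3/2}}{p}\le0.01 . \tag{6}
$$
Let $\mathcal D_1$ be the law of the $n\times d$ data matrix $X$ generated as follows.

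1. Draw a uniform set $B\subseteq[n]$ of size $pn$, and put $z=\mathbf 1_B/(2p)$.
2. Independently draw $\mu\sim\mathcal N(0,aI_d)$.
3. Draw an $n\times d$ matrix $E$ with i.i.d. columns $\mathcal N(0,I_n-azz^\top)$, and set $X=(\mathbf 1-z)\mu^\top+E$.

The covariance in step 3 is valid because $a\|z\|^2=an/(4p)<1$. Since $z$ vanishes outside $B$, the rows outside $B$ are i.i.d. $\mathcal N(\mu,I)$ given $B$, $\mu$ and the rows in $B$. So the adversary is oblivious.

The Chernoff bound $\Pr[\chi_d^2\le xd]\le(ex)^{d/2}$, with $x=10^{-5}$, gives $\Pr[\|\mu\|<\alpha]\le0.01$. By Fact 2.3, it remains to show that the second moment of $\mathcal D_1$ is at most $1.02$.

### 6.2 The Second Moment

Let $u=\mathbf 1-\mathbf 1_B/p$. Then $\langle u,\mathbf 1\rangle=0$ and $\|u\|^2\le n/p$. Define $u'$ in the same way from an independent copy $B'$, and put
$$
y=\frac{a^2n}{4}\langle u,u'\rangle=\frac{a^2n}{4p^2}\big(|B\cap B'|-p^2n\big).
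$$
We have $\mathbb Ey=0$ and, by (6), $|y|\le a^2n^2/(4p)\le1/2$.

**Lemma 6.2.** *The second moment of $\mathcal D_1$ equals $\mathbb E(1-y)^{-d}$.*

*Proof.* Given only $B$, the columns of $X$ are i.i.d. $\mathcal N(0,I+M_B)$, where
$$
M_B=a\big((\mathbf 1-z)(\mathbf 1-z)^\top-zz^\top\big)=\frac a2\big(\mathbf 1u^\top+u\mathbf 1^\top\big).
$$
This matrix has norm at most $an/\sqrt p<1$. By Fact 2.4, the second moment is $\mathbb E\det(I-M_BM_{B'})^{-d/2}$. Since $u,u'\perp\mathbf 1$,
$$
M_BM_{B'}=\frac{a^2\langle u,u'\rangle}{4}\,\mathbf 1\mathbf 1^\top+\frac{a^2n}{4}\,uu'^\top .
$$
Each summand has rank at most one and trace $y$, and their product is zero. Hence $\det(I-M_BM_{B'})=(1-y)^2$. ∎

### 6.3 Final Computation

*Proof of Theorem 6.1.* For $|y|\le1/2$,
$$
(1-y)^{-d}\le\max(1,e^{2dy})\le1+|e^{2dy}-1| .
$$
Jensen's inequality gives $\mathbb Ee^{2dy}\ge1$. So by Cauchy–Schwarz,
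$$
\mathbb E(1-y)^{-d}\le1+\sqrt{\mathbb E(e^{2dy}-1)^2}\le1+\sqrt{\mathbb Ee^{4dy}-1}.
$$
Now $4dy=x(|B\cap B'|-p^2n)$, where $x=da^2n/p^2$. By (6), $xp\sqrt n\le0.01$, and in particular $x\le1$. Fact 2.5(3) gives $\mathbb Ee^{4dy}\le e^{0.0002}$. The second moment is therefore at most $1+\sqrt{e^{0.0002}-1}<1.02$. ∎

Theorems 4.1, 5.1 and 6.1 together prove Theorem 1.3.

## References

- **[BB19]** M. Brennan and G. Bresler. Optimal average-case reductions to sparse PCA: from weak assumptions to strong hardness. COLT 2019. arXiv:1902.07380.
- **[BLMT22]** G. Blanc, J. Lange, A. Malik, and L.-Y. Tan. On the power of adaptivity in statistical adversaries. COLT 2022. arXiv:2111.10352.
- **[BV25]** G. Blanc and G. Valiant. Adaptive and oblivious statistical adversaries are equivalent. STOC 2025. arXiv:2410.13548.
- **[CHLLN23]** C. Canonne, S. B. Hopkins, J. Li, A. Liu, and S. Narayanan. The full landscape of robust mean testing: sharp separations between oblivious and adaptive contamination. FOCS 2023. arXiv:2307.10273.
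- **[CT05]** E. Candès and T. Tao. Decoding by linear programming. *IEEE Trans. Inform. Theory* 51, 2005.
- **[CZ12]** T. T. Cai and H. H. Zhou. Optimal rates of convergence for sparse covariance matrix estimation. *Ann. Statist.* 40, 2012. arXiv:1302.3030.
- **[DKP23]** I. Diakonikolas, D. M. Kane, and A. Pensia. Gaussian mean testing made simple. SOSA 2023.
- **[DKS17]** I. Diakonikolas, D. M. Kane, and A. Stewart. Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. FOCS 2017.
- **[DS01]** K. R. Davidson and S. J. Szarek. Local operator theory, random matrices and Banach spaces. *Handbook of the Geometry of Banach Spaces*, Vol. I, 2001.
- **[Hoe63]** W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58, 1963.
- **[IS03]** Yu. I. Ingster and I. A. Suslina. *Nonparametric Goodness-of-Fit Testing Under Gaussian Models*. Springer, 2003.
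- **[KS98]** M. Kearns and L. Saul. Large deviation methods for approximate probabilistic inference. UAI 1998.
- **[LDWR21]** J. Leiner, B. Duan, L. Wasserman, and A. Ramdas. Data fission: splitting a single data point. arXiv:2112.11079.
- **[LN26]** Y. Li and M. Neykov. Efficient robust constrained signal detection via Kolmogorov width approximations. arXiv:2605.11238.
- **[Nar22]** S. Narayanan. Private high-dimensional hypothesis testing. COLT 2022.
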